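\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\CH}{{\rm CH}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}

\title{Unboundedness of zero-cycles on Fano manifolds via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Voisin's two unboundedness theorems for $0$-cycles on Fano hypersurfaces and double covers. A valuation argument reduces the absence of a Coray type bound to the case of a surface in $\PP^3$, where Mumford's method applies in characteristic $0$. The unboundedness of $\CH_0$ over $\CC$ and $\overline{\QQ}$ follows from Weil reciprocity on an explicit affine hypersurface over $\FF_2$. The first proof works in every dimension, and the second one for degrees that are logarithmic in the dimension.
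\end{abstract}

\section{Introduction}
\subsection{Statement of the results}

The degree of a closed point $P$ of a variety over a field $L$ is $[L(P):L]$. A $0$-cycle is called effective if it is rationally equivalent to a cycle with nonnegative coefficients. By a double cover of $\PP^n$ of branch degree $d$, with $d$ even, we mean a variety with equation $w^2=F(x_0,\ldots,x_n)$, where $F$ is a form of degree $d$.

Coray \cite{coray} proved that a smooth cubic surface over a perfect field with a $0$-cycle of degree $1$ has a point of degree $1$, $4$ or $10$. In characteristic $0$, Colliot-Th\'el\`ene \cite{colliot} found bounds of the same kind for other del Pezzo surfaces. For cubic surfaces, the degree $10$ was removed by Voisin \cite{voisindp} and the degree $4$ by Alexeev and Schreieder \cite{AS}. Voisin discovered in \cite{voisin} that such bounds fail for Fano threefolds and fourfolds. Our first goal is a simple proof of her theorem, in the following more general form.

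\begin{theo}\label{theopoints}
Let $k$ be a field of characteristic $0$ and let $d\geq4$.

(i) For any $n\geq2$, there are a field $K\supseteq k$ and a smooth hypersurface $X\subset\PP^{n+1}_K$ of degree $d$ with the following property. For every $N\geq1$, there is a field $L_N\supseteq K$ such that $X_{L_N}$ has a closed point of degree $N$, and all its closed points of degree $<N$ have degree divisible by $d$.

(ii) If $d$ is even and $n\geq3$, there is a smooth double cover of $\PP^n$ of branch degree $d$ with the same property, ``divisible by $d$'' being replaced by ``even''.
\end{theo}

When $d$ is even and $N$ is odd, $N$ is thus the smallest odd degree of a closed point of $X_{L_N}$. Theorem 1.4 of \cite{voisin} is this assertion for odd $N\geq7$, with $(n,d)=(3,4),(4,4)$ in (i) and $(n,d)=(3,4),(3,6),(4,6),(4,8)$ in (ii). As in \cite{voisin}, one may take for $X$ the generic member of the family and for $L_N$ the function field of its symmetric product $X^{(N)}$ (see Remark \ref{remageneric}).

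The second main theorem of \cite{voisin} concerns algebraically closed ground fields and the following notion.

\begin{Defi}[{\cite[Definition 1.6]{voisin}}]
A projective variety $X$ over $K$ has bounded $\CH_0$ if, for some integer $M$, all $0$-cycles of degree $\geq M$ on $X_L$ are effective, for all fields $L\supseteq K$. Otherwise $X$ has unbounded $\CH_0$.
\end{Defi}

Note that if $X_{K'}$ has unbounded $\CH_0$ for some $K'\supseteq K$, then so does $X$.

\begin{theo}\label{theounbounded}
Let $d\geq4$.

(i) If $2\leq n\leq 2^{d-2}+d-4$, the very general complex hypersurface of degree $d$ in $\PP^{n+1}$ has unbounded $\CH_0$. Moreover, there is a smooth hypersurface $X\subset\PP^{n+1}_\QQ$ of degree $d$ such that $X_\CC$, hence also $X_{\overline{\QQ}}$, has unbounded $\CH_0$.

(ii) If $d$ is even and $3\leq n\leq2^{d-2}-1$, both assertions hold for double covers of $\PP^n$ of branch degree $d$.
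\end{theo}

This contains \cite[Theorem 1.11]{voisin}, where $d$ is even, $n\geq3$, and the assumptions are $n\leq 3d/2-2$ for hypersurfaces and $n\leq d-1$ for double covers.

The range in (i) is the one in which Schreieder \cite{schreieder} showed that $\CH_0$ is not universally trivial. That weaker conclusion is now known for all $d\geq4$ in every dimension \cite{hotchkiss}, \cite{BBPZ}.

\subsection{Outline of the methods and plan of the paper}

Both proofs in \cite{voisin} rest on the Koll\'ar--Totaro specialization to characteristic $2$ \cite{kollar}, \cite{totaro}. They need a universally $\CH_0$-trivial resolution of the special fiber, cycle classes in characteristic $2$, and rank estimates for inseparable traces of differential forms. We use none of these. Sections \ref{secpoints} and \ref{secunbounded} are independent of each other.

\subsubsection{Reduction to a surface}

Theorem \ref{theopoints} is proved in Section \ref{secpoints}. Let $f(x_0,\ldots,x_3)$ be a quartic form over $L$, and consider the Fano threefolds
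$$f+tx_4^4=0\qquad\text{and}\qquad w^2=tf$$
over $L((t))$. Comparing valuations, as in Springer's theorem on quadratic forms \cite{springer}, shows that a point of odd degree on either of them yields a point of odd, and not larger, degree on the $K3$ surface $f=0$. This is the main observation: the surface has a $2$-form in characteristic $0$, so Mumford's argument \cite{mumford} applies to it directly.

On the surface we follow Voisin's plan, which is to adjoin the generic point of degree $N$ and to use the Chow group of the square of the generic hypersurface \cite[Lemma 3.6]{voisin}. We include the short computation of this group. We work on the ordered product, where restriction to the small diagonal needs no auxiliary construction.

\subsubsection{Specialization to an affine hypersurface}

Theorem \ref{theounbounded} is proved in Section \ref{secunbounded}. We keep the idea of Koll\'ar and Totaro of using differential forms in characteristic $2$, and Voisin's idea of testing effectivity on a sum of many independent points. However, we choose a special fiber on which the form is $\dlog x_1\wedge\dots\wedge\dlog x_r$, and we only use an affine open subset of it. The form is evaluated on $0$-cycles by norms of Milnor symbols, as in Merkurjev's pairing \cite{merkurjev}. A comparison of valuations replaces the resolution of singularities. A count of generators for a field of definition replaces the estimates for traces.

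Our equation (\ref{eqPhi}) is an Artin--Schreier variant of the quadric bundles used by Schreieder \cite{schreieder} in characteristic $\neq2$, which were inspired by \cite{HPT}. The principle that vanishing of a symbol along the boundary can replace the study of singularities is also his. Quadratic forms and differential forms in characteristic $2$ are used by Liang and Xu \cite{LX} to obstruct decompositions of the diagonal.

\section{Mumford's argument and degrees of points}\label{secpoints}

Fix $N\geq1$. We say that a projective variety $X$ over $L$ has property $(D_q)$ if all its closed points of degree $<N$ have degree divisible by $q$. Equivalently, $X(E)=\emptyset$ whenever $[E:L]$ is smaller than $N$ and not divisible by $q$.

Let $f=\sum a_Ix^I$ be the form of degree $d\geq4$ in $x_0,\ldots,x_3$ with indeterminate coefficients. It defines a smooth surface $S\subset\PP^3$ over $K_0=k(a_I)$. We have $H^0(S,\Omega^1_S)=0$, and we fix a nonzero section $\omega$ of $\Omega_S^2=\mathcal{O}_S(d-4)$.

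We recall Mumford's induced differentials (\cite{mumford}, see also \cite[Chapter 10]{voisinbook}). Let $T$ be a smooth projective variety over $K_0$. A class $Z\in\CH^2(T\times S)$ has a degree over $T$. It also defines a form $Z^*\omega\in H^0(T,\Omega^2_T)$, obtained by pairing $\omega$ with the component of the cycle class of $Z$ in $H^0(T,\Omega_T^2)\otimes H^2(S,\mathcal{O}_S)$. The degree and the form are additive in $Z$ and commute with pull-back by morphisms $T'\to T$ of smooth projective varieties. If $Z$ restricts to $\sum_j n_jP_j$ over an algebraic closure $F$ of $K_0(T)$, with $P_j\in S(F)$, then
\begin{equation}\label{eqmumford}
Z^*\omega=\sum_jn_jP_j^*\omega\quad\text{in }\Omega^2_{F/K_0}.
\end{equation}

\begin{lemm}\label{lediag}
If $Z\in\CH^2(S\times S)$ satisfies $Z^*\omega=0$, its degree over the first factor is divisible by $d$.
\end{lemm}

\begin{proof}
Consider the triples $(g,p_1,p_2)$, where $p_1\neq p_2$ are points of $\PP^3$ and $g$ is a form of degree $d$ vanishing at both. They form a vector bundle over the complement of the diagonal in $\PP^3\times\PP^3$. Its Chow ring is therefore generated by the two hyperplane classes $h_1,h_2$. The same is then true for its generic fiber over the space of forms, which is $(S\times S)\setminus\Delta_S$. By localization,
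$$Z=a\Delta_S+bh_2^2+c\,h_1h_2+c'h_1^2$$
with integer coefficients. By (\ref{eqmumford}), $Z^*\omega=a\omega$. So $a=0$, and the degree of $Z$ is $bd$.
\end{proof}

\begin{prop}\label{prosurface}
Let $L=K_0(S^N)^{\mathfrak{S}_N}$. Then $S_L$ has a closed point of degree $N$ and has property $(D_d)$.
\end{prop}

\begin{proof}
The projections $\pr_i:S^N\to S$ form one Galois orbit of $N$ points of $S$ over $K_0(S^N)$. They give a closed point of degree $N$ of $S_L$.

Let $P$ be a closed point of $S_L$ of degree $M<N$. The closure of $P_{K_0(S^N)}$ is an $\mathfrak{S}_N$-invariant cycle $Z$ on $S^N\times S$. Since $S$ has no nonzero $1$-form, the K\"unneth formula and invariance give
$$Z^*\omega=\pr_1^*\omega'+\dots+\pr_N^*\omega'$$
for some $\omega'\in H^0(S,\Omega_S^2)$. By (\ref{eqmumford}), $Z^*\omega$ is also, at the geometric generic point, a sum of $M$ two-forms of square zero. As $M<N$, we get
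$$0=(Z^*\omega)^{\wedge N}=N!\;\pr_1^*\omega'\wedge\dots\wedge\pr_N^*\omega'.$$
Hence $\omega'=0$ and $Z^*\omega=0$. The pull-back of $Z$ by the diagonal map $S\to S^N$ is thus a class in $\CH^2(S\times S)$ of degree $M$ which annihilates $\omega$. Lemma \ref{lediag} shows that $d$ divides $M$.
\end{proof}

\subsection{Proof of Theorem \ref{theopoints}}

\begin{lemm}\label{lespringer}
Let $g(x)$ be a form of degree $d$ over a field $L$, and assume that the hypersurface $g=0$ has property $(D_d)$. Then, over $L((t))$,

(i) the hypersurface $g(x)+ty^d=0$ has property $(D_d)$;

(ii) if $d$ is even, the double cover $w^2=tg(x)$ has property $(D_2)$.
\end{lemm}

\begin{proof}
Put $q=d$ in case (i) and $q=2$ in case (ii). Suppose that there is a point over an extension $E$ of $L((t))$ whose degree is $<N$ and not divisible by $q$. In both cases its coordinate vector $x$ is nonzero, and we scale it so that $\min_iv(x_i)=0$, where $v$ is the normalized valuation of $E$.

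We have $[E:L((t))]=em$, where $e=v(t)$ and $m$ is the degree of the residue field over $L$. As $m<N$ and $d\nmid m$, the form $g$ has no nontrivial zero over the residue field. Therefore $v(g(x))=0$. The equation now gives $e=-d\,v(y)$ in case (i) and $e=2v(w)$ in case (ii). So $q$ divides $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theopoints}]
Let $K=K_0(t_1,\ldots,t_{n-2})$, and let $X$ be the smooth variety with equation
\begin{align*}
&f+t_1x_4^d+\dots+t_{n-2}x_{n+1}^d=0&&\text{in case (i),}\\
&w^2=t_{n-2}\,(f+t_1x_4^d+\dots+t_{n-3}x_n^d)&&\text{in case (ii).}
\end{align*}
It does not depend on $N$. Let $L_N=L((t_1))\cdots((t_{n-2}))$, with $L$ as in Proposition \ref{prosurface}. The closed point of degree $N$ of $S_L$ remains a closed point over $L_N$, and $X$ contains $S_K$. So $X_{L_N}$ has a closed point of degree $N$. By Proposition \ref{prosurface} and $n-2$ applications of Lemma \ref{lespringer}, it has property $(D_d)$ in case (i) and $(D_2)$ in case (ii).
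\end{proof}

\begin{rema}\label{remageneric}{\rm
The theorem implies the same statement for the generic hypersurface or double cover $X_\eta$ over the function field of $X_\eta^{(N)}$. Indeed, base change and specialization turn a closed point into a nonnegative cycle of the same degree. Hence $(D_q)$ descends from any field extension, and it passes from the special to the generic fiber of a projective scheme over a power series ring in one variable.

Starting from $X_{L_N}$, add a new Laurent series variable to each coefficient of the defining form in turn. This preserves $(D_q)$, and the point of degree $N$ lifts by Hensel's lemma. The coefficients are now algebraically independent over $k$, so we have reached a base change $X_{\eta,L'}$ of $X_\eta$. Its point of degree $N$ is a smooth $L'$-point of $X_\eta^{(N)}$. Expansion at this point embeds the function field of $X_\eta^{(N)}$ in $L'((s_1))\cdots((s_{nN}))$. Property $(D_q)$ holds over the latter field, hence over the former.}
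\end{rema}

\section{Unboundedness of zero-cycles over algebraically closed fields}\label{secunbounded}

For a field $F$ of characteristic $2$, let $k_r(F)=K_r^M(F)/2$ be its Milnor $K$-group modulo $2$, and let $\Omega_F=\Omega_{F/\FF_2}$. Since $-1=1$, symbols are symmetric and satisfy $\{a,a\}=0$ and $\{a,1+a\}=0$. There is a homomorphism
$$\dlog:k_r(F)\to{\textstyle\bigwedge^r}\Omega_F,\qquad\{a_1,\ldots,a_r\}\mapsto\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_r}{a_r}.$$
We use the following classical facts, valid over any field (see \cite[\S\S1--2]{rost}).
\begin{enumerate}
\item[(K1)] A finite extension $E/F$ has a norm $N_{E/F}:k_r(E)\to k_r(F)$. Norms are transitive, and $N_{E/F}(\alpha_E)=[E:F]\alpha$ for $\alpha\in k_r(F)$. The norm commutes with any extension of scalars $F'/F$ for which $E\otimes_FF'$ is a field.
\item[(K2)] A discrete valuation $v$ of $F$ with residue field $\kappa$ has a residue map $\partial_v:k_{r+1}(F)\to k_r(\kappa)$. If the $u_i$ are units, then $\partial_v\{\varphi,u_1,\ldots,u_r\}=v(\varphi)\{\bar u_1,\ldots,\bar u_r\}$.
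\item[(K3)] (Weil reciprocity.) If $C$ is an integral regular projective curve over $L$ and $\alpha\in k_{r+1}(L(C))$, then $\sum_{c\in C}N_{L(c)/L}(\partial_c\alpha)=0$.
\end{enumerate}

Elements $a_1,\ldots,a_r\in F^*$ are called $2$-independent if the monomials $a^\epsilon$, $\epsilon\in\{0,1\}^r$, are linearly independent over the subfield $F^2$ of squares. The next lemma is well known.

\begin{lemm}\label{leindep}
If $a_1,\ldots,a_r$ are $2$-independent, they are algebraically independent over $\FF_2$. If they are not $2$-independent, then $\{a_1,\ldots,a_r\}=0$ in $k_r(F)$.
\end{lemm}

\begin{proof}
Any polynomial over $\FF_2$ can be written $Q=\sum_\epsilon X^\epsilon Q_\epsilon^2$. In the first case, $Q(a)=0$ implies $Q_\epsilon(a)=0$ for all $\epsilon$, so $Q=0$ by induction on the degree.

In the second case, $a_{j+1}$ lies in $F_j:=F^2(a_1,\ldots,a_j)$ for some $0\leq j<r$. We show by induction on $j$ that $\{a_1,\ldots,a_j,b\}=0$ for all $b\in F_j^*$, the case $j=0$ being clear. Write $b=b_0+a_jb_1$ with $b_0,b_1\in F_{j-1}$. By induction, we may multiply each of the last two entries by an element of $F_{j-1}^*$. This turns them into $(a_j,1)$ if $b_1=0$, into $(a_j,a_j)$ if $b_0=0$, and otherwise into $(u,1+u)$ with $u=a_jb_1/b_0$. In each case the symbol vanishes.
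\end{proof}

Let $r\geq2$ and $\one=(1,\ldots,1)\in\ZZ^r$. Choose finite sets $A\subset\ZZ_{\geq0}^r$ and $B\subset\{0,1\}^r\setminus\{\one\}$ such that
\begin{enumerate}
\item[(a)] $\one$ lies in the interior of the convex hull of $A$ in $\mathbb{R}^r$;
\item[(b)] no element of $A$ is congruent modulo $2$ to an element of $B\cup\{\one\}$.
\end{enumerate}
Consider the polynomial over $\FF_2$
\begin{equation}\label{eqPhi}
\Phi=\sum_{a\in A}x^a+x_1\cdots x_r\,(z^2+z)+\sum_{\epsilon\in B}x^\epsilon y_\epsilon^2
\end{equation}
in the variables $x_1,\ldots,x_r$, $z$ and $(y_\epsilon)_{\epsilon\in B}$. Let $U$ be the affine scheme given by $\Phi=0$ and $x_1\cdots x_r\neq0$. It is smooth of dimension $r+|B|$, because $\partial\Phi/\partial z=x_1\cdots x_r$. The equation is chosen so that the following holds.

\begin{lemm}\label{leboundary}
Let $F$ be a field of characteristic $2$ with a discrete valuation $v$, and let $(x,y,z)\in U(F)\setminus U(\mathcal{O}_v)$. Then $\partial_v\{\varphi,x_1,\ldots,x_r\}=0$ for all $\varphi\in F^*$.
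\end{lemm}

\begin{proof}
We first check that some term of $\Phi$ has smaller valuation than $x^\one z$. If $v(z)<0$, take $x^\one z^2$. If $v(z)\geq0$ and some $v(x_i)\neq0$, condition (a) gives $a\in A$ with $v(x^a)<v(x^\one)$. If $v(z)\geq0$ and all $x_i$ are units, then some $v(y_\epsilon)<0$, and we take $x^\epsilon y_\epsilon^2$.

Let $\pi$ be a uniformizer and $\kappa$ the residue field. Define the leading term homomorphism $\lambda:F^*\to\kappa(T)^*$ by $\lambda(u\pi^m)=\bar uT^m$ for units $u$, and put $\xi_i=\lambda(x_i)$. The terms of smallest valuation in the equation $\Phi=0$ give a relation
$$\sum_{a\in A'}\xi^a+\sum_{\epsilon\in B'}\xi^\epsilon\eta_\epsilon^2=0\quad\text{in }\kappa(T),$$
where $A'\subset A$ and $B'\subset B\cup\{\one\}$ are not both empty and all $\eta_\epsilon\neq0$. If the $\xi_i$ were $2$-independent, (b) would force $B'=\emptyset$, and the remaining relation would contradict the first part of Lemma \ref{leindep}. By the second part, $\{\xi_1,\ldots,\xi_r\}=0$.

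It remains to note that
$$\partial_v\{a_0,\ldots,a_r\}=\partial_T\{\lambda(a_0),\ldots,\lambda(a_r)\}$$
for all $a_i\in F^*$, where $\partial_T$ is the residue at $T=0$. Indeed, by multilinearity we may assume that each $a_i$ is $\pi$ or a unit. Both sides vanish if $\pi$ occurs at least twice, and otherwise they agree by (K2).
\end{proof}

For a field $L$ of characteristic $2$ and a closed point $P$ of $U_L$, put
$$\rho(P)=\dlog N_{L(P)/L}\{x_1(P),\ldots,x_r(P)\}\in{\textstyle\bigwedge^r}\Omega_L,$$
and extend $\rho$ additively to $0$-cycles.

\begin{prop}\label{prorho}
(i) The map $\rho$ factors through $\CH_0(U_L)$.

(ii) If $\zeta$ is a $0$-cycle of degree $\leq M$ with nonnegative coefficients, then $\rho(\zeta)\in\bigwedge^rV$ for some $L$-subspace $V\subset\Omega_L$ of dimension $\leq M^3+rM$.
\end{prop}

\begin{proof}
(i) Let $\nu:C^0\to U_L$ be the normalization of an integral closed curve, let $C\supset C^0$ be its regular projective model, and let $\varphi\in L(C)^*$. Apply (K3) to $\{\varphi,x_1,\ldots,x_r\}$. Since $\nu$ is finite, it does not extend to any point of $C\setminus C^0$. So the residues at these points vanish by Lemma \ref{leboundary}. By (K2), what remains is
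$$\sum_{c\in C^0}v_c(\varphi)\,N_{L(c)/L}\{x_1(c),\ldots,x_r(c)\}=0.$$
By (K1), applying $\dlog$ gives $\rho(\nu_*{\rm div}\,\varphi)=0$.

(ii) Let $P$ be a closed point of degree $m$, and choose a basis $e_1=1,e_2,\ldots,e_m$ of $L(P)$ over $L$. Let $L_0\subset L$ be the subfield generated by the $m^3+rm$ coordinates of the elements $e_ie_j$ and $x_l(P)$ in this basis. Then $E_0=\bigoplus_i L_0e_i$ is a subfield of $L(P)$ which contains the $x_l(P)$, and $E_0\otimes_{L_0}L=L(P)$. By (K1), $\rho(P)$ comes from $\bigwedge^r\Omega_{L_0}$, and $\dim\Omega_{L_0}\leq m^3+rm$. Take for $V$ the span of the images of these spaces $\Omega_{L_0}$, as $P$ runs through the support of $\zeta$.
\end{proof}

\begin{prop}\label{prospec}
Let $\mathcal{X}$ be a flat projective $\ZZ_2$-scheme whose special fiber contains $U$ as an open subscheme. Then $\mathcal{X}_{\overline{\QQ}_2}$ has unbounded $\CH_0$.
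\end{prop}

\begin{proof}
Given $M\geq1$, we construct a non-effective $0$-cycle of degree $M$. Choose $N$ with $rN>M^3+rM$, and let $L$ be a separable closure of the rational function field $\FF_2(x_{ij})$, where $1\leq i\leq N$ and $1\leq j\leq r$. The forms $\dlog x_{ij}$ are a basis of $\Omega_L$. Setting $y=0$ and solving a separable quadratic equation for $z$, we find points $P_0,\ldots,P_N\in U(L)$ with $x(P_0)=\one$ and $x(P_i)=(x_{i1},\ldots,x_{ir})$ for $i\geq1$. The cycle $\zeta=P_1+\dots+P_N+(M-N)P_0$ satisfies
$$\rho(\zeta)=\sum_{i=1}^N\dlog x_{i1}\wedge\dots\wedge\dlog x_{ir}.$$
As $r\geq2$, every $\dlog x_{ij}$ is a contraction of $\rho(\zeta)$ with $r-1$ elements of the dual basis. Hence $\rho(\zeta)\in\bigwedge^rV$ forces $V=\Omega_L$, which has dimension $rN$. By Proposition \ref{prorho},
\begin{equation}\label{eqnoneff}
\zeta\text{ is not equal in $\CH_0(U_L)$ to a nonnegative cycle of degree $\leq M$.}
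\end{equation}

Let $R$ be a complete discrete valuation ring with uniformizer $2$ and residue field $L$ \cite[Theorem 29.1]{matsumura}. Its fraction field $\Lambda$ contains the maximal unramified extension $\QQ_2^{\rm nr}$ of $\QQ_2$. As $\mathcal{X}$ is smooth over $\ZZ_2$ along $U$, the $P_i$ lift to $R$-points. This lifts $\zeta$ to a cycle $\tilde\zeta$ of degree $M$ on $\mathcal{X}_\Lambda$.

Suppose that $\tilde\zeta$ becomes effective over a compositum $\Lambda\overline{\QQ}_2$. Then it is effective over $\Lambda'=\Lambda F$ for some finite extension $F$ of $\QQ_2^{\rm nr}$. This extension is generated by a root of an Eisenstein polynomial, which is still Eisenstein over $R$. So $\Lambda'$ has residue field $L$.

The specialization map $\CH_0(\mathcal{X}_{\Lambda'})\to\CH_0(\mathcal{X}_L)$ of \cite[\S20.3]{fulton} sends a closed point to the special fiber of its closure, which is a nonnegative cycle of the same degree. It sends $\tilde\zeta$ to $\zeta$. Restricting to $U_L$, we contradict (\ref{eqnoneff}).
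\end{proof}

\subsection{Proof of Theorem \ref{theounbounded}}

We choose $A$ and $B$ so that $U$ is open in a hypersurface or double cover over $\FF_2$ of the required degree and dimension. Let $e_1,\ldots,e_r$ be the standard basis of $\ZZ^r$.

In case (i), let $r=\min(d-2,n)$, let $s$ be the even number in $\{r+1,r+2\}$, and put
$$A=\{0,se_1,\ldots,se_r\}.$$
Condition (a) holds since $r<s$. The assumption on $n$ gives $0\leq n-r\leq2^r-2$. So we can choose $B\subset\{0,1\}^r\setminus\{0,\one\}$ with $n-r$ elements, and (b) holds. The polynomial $\Phi$ has $n+1$ variables and degree $r+2\leq d$. Let $F_0$ be its homogenization in degree $d$ with respect to a new variable $x_0$. Then $U$ is the open subscheme $x_0x_1\cdots x_r\neq0$ of the hypersurface $F_0=0$.

In case (ii), let $r=\min(d-2,n-1)$, let $s$ be the odd number in $\{r+1,r+2\}$, and put
$$A=\{e_1,\ldots,e_r,se_1,\ldots,se_r\}.$$
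Condition (a) holds since $1<r<s$. Now $1\leq n-r\leq2^r-r-1$. So we can choose $B\subset\{0,1\}^r\setminus\{e_1,\ldots,e_r,\one\}$ with $n-r$ elements and with $0\in B$, and (b) holds. Writing $w=y_0$, we have $\Phi=w^2+\Psi$, where $\Psi$ is a polynomial of degree $r+2\leq d$ in the $n$ other variables. Let $F_0$ be the homogenization of $\Psi$ in degree $d$. Then $U$ is the open subscheme $x_0x_1\cdots x_r\neq0$ of the double cover $w^2=F_0$.

In both cases, let $F$ be any form of degree $d$ over $\ZZ_2$ lifting $F_0$. The scheme $F=0$, respectively $w^2=F$, is flat and projective over $\ZZ_2$. By Proposition \ref{prospec}, its fiber over $\overline{\QQ}_2$ has unbounded $\CH_0$. We make two choices of $F$.

First, as $2\ZZ_2$ is uncountable, we can take the coefficients of $F$ algebraically independent over $\QQ$. Every complex form with algebraically independent coefficients is the image of $F$ under a field isomorphism $\overline{\QQ}_2\cong\CC$. This proves the assertions on very general hypersurfaces and double covers.

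Second, the lifts of $F_0$ with coefficients in $\ZZ$ are Zariski dense in the space of forms over $\QQ$. One of them therefore defines a smooth variety $X$ over $\QQ$. Any isomorphism $\overline{\QQ}_2\cong\CC$ shows that $X_\CC$ has unbounded $\CH_0$. \qed

\begin{rema}{\rm
For quartic fourfolds and quartic double solids, the affine equations used above are respectively
\begin{gather*}
1+x_1^4+x_2^4+x_1x_2(z^2+z)+x_1y_1^2+x_2y_2^2=0,\\
w^2=x_1+x_2+x_1^3+x_2^3+x_1x_2(z^2+z).
\end{gather*}
Omitting the last term of the first equation gives the one for quartic threefolds.}
\end{rema}

\end{document}
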